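# Stability thresholds and stable collapse of bright solitons of the controlled three-dimensional Gross-Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how exact bright solitons of the controlled three-dimensional (3D) Gross-Pitaevskii equation (GPE) respond to perturbations when the controlling potential is prescribed in advance. The usual control, whose transverse average vanishes, makes the stationary soliton nonlinearly unstable at every atom number. The instability extends to planar breathing solitons and to two regimes of 3D breathing. We enlarge the family so that the three trap frequencies are independent, and obtain stable solitons with a sharp threshold. We also prove that a controlled 3D collapse is uniformly stable if and only if its peak density is integrable in time.

## I. Introduction

Attractive Bose-Einstein condensates, described by the GPE [1], form bright solitons in waveguides [2] and collapse when they contain too many atoms [3]. Exact 3D solutions are rare. The controlling potential method [4] produces them by fixing the wavefunction first and computing the potential that sustains it. Its robustness has been examined in one and two dimensions [5]. Related inverse constructions appear in Ref. [6] and in Ref. [7], where stability is studied by Derrick's argument and linear response.

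Fedele, Jovanović, Eliasson, De Nicola and Shukla [8], building on Refs. [9,10], chose a control with zero transverse average. We call this control, and the resulting solutions, *neutral*. They obtained products of Hermite-Gauss modes and longitudinal solitons, which breathe when the transverse frequencies are constant and collapse when the longitudinal one is. In Ref. [8], "stable" means that the exact solution does not collapse, and a wider analysis is left open. Perturbations were followed numerically for five modulation periods in Ref. [10], and the solutions appeared stable. To our knowledge, neither stability nor instability of this family has been proved.

In this paper we prove the following results for the full nonlinear equation.

1. In an enlarged family, stationary and planar ground-mode solitons are stable below a variational threshold and unstable above it. Explicit bounds locate the threshold.
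2. The neutral control lies on the unstable side at every coupling, for transverse mode indices 0 and 1. This includes all the bright breathing solutions displayed as stable in Ref. [8].
3. Neutral 3D breathing is unstable at small amplitude for every coupling. For the axisymmetric ground mode it is also unstable at every amplitude when the coupling is weak.
4. For every transverse mode, a neutral 3D solution with a transverse width tending to zero is stable exactly when the time integral of its peak density is finite. Stable collapse therefore exists.

We use the scaling transformation of Refs. [11,12] and the energy method of Refs. [13,14]. The instability in result 2 is a drift instability, of the kind known for lattice solitons [15]. The main new tool is a dephasing estimate valid for arbitrary time dependence of the trap.

Section II constructs the solutions, and Sec. III derives the threshold. Section IV treats breathing and collapse, and Sec. V lists the conclusions and the remaining cases.

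## II. Reduction of the controlled Gross-Pitaevskii equation

In the notation of Ref. [8], with $\lambda_c=1$, the equation is

$$
i\partial_s\psi=-\tfrac12\nabla^2\psi+\tfrac12\sum_{j=1}^3\omega_j^2(s)x_j^2\,\psi+V_{contr}\psi+q|\psi|^2\psi,\qquad q=-4\pi N|a|. \tag{1}
$$

Choose smooth positive widths $\sigma_j(s)$ on $[0,s_*)$, with $s_*\le\infty$. Define the real coefficients $\omega_j^2$ by

$$
\sigma_j''+\omega_j^2\sigma_j=\sigma_j^{-3}\quad(j=1,2),\qquad \sigma_3''+\omega_3^2\sigma_3=0. \tag{2}
$$

Let $(X,Y,Z)=(x_1/\sigma_1,x_2/\sigma_2,x_3/\sigma_3)$, and let $e_n$ be the normalized Hermite functions. We put

$$
e=e_n(X)e_l(Y),\quad S=\frac{\operatorname{sech}Z}{\sqrt2},\quad \varphi=eS,\quad g=\frac{2}{\int e^4},\quad w=\frac{ge^2}{2}.
$$

We change variables by

$$
\psi=\frac{\Phi(X,Y,Z,\tau)}{\sqrt{\sigma_1\sigma_2\sigma_3}}\exp\Big[i\sum_j\frac{\sigma_j'x_j^2}{2\sigma_j}-i\vartheta(s)\Big],\qquad
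\tau=\frac{|q|}{g}\int_0^s\frac{ds}{\sigma_1\sigma_2\sigma_3}, \tag{3}
$$

where $\vartheta'=(n+\frac12)\sigma_1^{-2}+(l+\frac12)\sigma_2^{-2}-\frac12\sigma_3^{-2}$. Let $\psi_*$ be the function (3) with $\Phi=\varphi$, and prescribe

$$
V_{contr}=-\sigma_3^{-2}\operatorname{sech}^2Z-q|\psi_*|^2. \tag{4}
$$

Substitution turns Eq. (1) into

$$
i\dot\Phi=L\Phi-g(|\Phi|^2-\varphi^2)\Phi,\qquad L=\sum_jb_jh_j,\qquad b_j=\frac{g\,\sigma_1\sigma_2\sigma_3}{|q|\,\sigma_j^2}. \tag{5}
$$

The dot denotes $\partial_\tau$, and

$$
h_1=\tfrac12(X^2-\partial_X^2-1)-n,\quad h_2=\tfrac12(Y^2-\partial_Y^2-1)-l,\quad h_3=\tfrac12(1-\partial_Z^2)-\operatorname{sech}^2Z .
$$

Since $h_j\varphi=0$, the function $\psi_*$ is an exact solution.

The average of (4) over the transverse density is $-(1-1/b_3)\sigma_3^{-2}\operatorname{sech}^2Z$. The single-mode bright solutions of Ref. [8] are therefore those with $b_3\equiv1$. For them,

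$$
\sigma_3=\frac{2}{|q_{1D}|},\qquad d\tau=\frac{q_{1D}^2}{4}\,ds,\qquad b_1=\frac{g^2\sigma_2^2}{q^2},\qquad b_2=\frac{g^2\sigma_1^2}{q^2}, \tag{6}
$$

where $q_{1D}=2q/(g\sigma_1\sigma_2)$ is the controlling parameter. Their centre obeys $z_0''+\omega_3^2z_0=0$, and its motion is removed by passing to the accelerated frame.

In the planar geometry used for the examples of Ref. [8], all quantities with index 2 are omitted from (1)–(5). Then $b_1b_3=g^2/q^2$, so a constant $b_3$ makes Eq. (5) autonomous for every trap history.

**Meaning of stability.** Let $A=h_1+h_2+h_3+n+l+1\ge1$, and let $H_k$ be the space with norm $\|f\|_k=\|A^{k/2}f\|$. Thus $H_0=L^2$, $H_1$ is the energy space, and $H_2$ is an algebra embedded in $L^\infty$. The $h_j$ commute, so the propagator of $L(\tau)$ is unitary on each $H_k$ for any $b(\tau)$. Put

$$
d_k=\inf_\theta\|e^{i\theta}\Phi-\varphi\|_k,\qquad \tau_*=\tau(s_*).
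$$

We call $\psi_*$ *stable in $H_k$* if, for each $\varepsilon>0$, there is $\delta>0$ such that $d_k(\tau_0)<\delta$ at any time $\tau_0$ implies existence and $d_k<\varepsilon$ on $[\tau_0,\tau_*)$. This is uniform orbital stability in the co-moving frame. Note that $d_0$ is also the $L^2$ distance, up to a phase, between $\psi$ and $\psi_*$.

We take Schwartz initial data. For smooth, at most quadratic potentials, solutions exist and keep their regularity while $\|\nabla\psi\|$ stays bounded [12]. Since $\partial_\tau\|Z\Phi\|\le b_3\|\partial_Z\Phi\|$, a bound on $\|\Phi\|_1$ suffices.

## III. Stability threshold of the localized solutions

In this section $n,l\in\{0,1\}$. Let $\mathcal Y$ consist of the real functions in $H_1$ that are orthogonal to $\varphi$, odd in $X$ if $n=1$, and odd in $Y$ if $l=1$. The flow preserves these parities. The spectrum of $h_3$ is $\{0\}\cup[\frac12,\infty)$, so $\langle u,Lu\rangle\asymp\|u\|_1^2$ on $\mathcal Y$. Define

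$$
W=2g\varphi^2=2w\operatorname{sech}^2Z,\qquad 
\Lambda(b)=\sup_{u\in\mathcal Y}\frac{\langle u,Wu\rangle}{\langle u,Lu\rangle}. \tag{7}
$$

### A. Stability below the threshold

*Let $n=l=0$. If $b(\tau)$ has finite total variation and stays in a compact subset of $\{b_j>0,\ \Lambda<1\}$, then $\psi_*$ is stable in $H_1$.*

Write $e^{i\theta}\Phi=(1+\mu)\varphi+\eta$, with $\mu$ real and small and $\eta=u+iv\perp\varphi$. The excess mass $M=2\mu+\mu^2+\|\eta\|^2$ is conserved. By the Sobolev inequality, the energy of Eq. (5) satisfies

$$
\begin{aligned}
E&=\langle\Phi,L\Phi\rangle-\frac g2\int(|\Phi|^2-\varphi^2)^2\\
&=\langle u,(L-W)u\rangle+\langle v,Lv\rangle+O\big(\|\eta\|_1^3+|M|\,\|\eta\|_1+M^2\big),
\end{aligned} \tag{8}
$$

and

$$
\dot E=\sum_j\dot b_j\langle\eta,h_j\eta\rangle. \tag{9}
$$

For a large constant $C$ and small $d_1$, the condition $\Lambda<1$ gives $E+CM^2\asymp d_1^2$. By (9), the derivative of this quantity is at most $C'|\dot b|(E+CM^2)$. Gronwall's inequality and continuity give $d_1(\tau)\le C''d_1(\tau_0)$, which proves the claim.

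### B. Instability above the threshold

*Let $\Lambda(b^0)>1$. There are $\delta,c>0$ with the following property. If $\tau_*=\infty$ and $|b-b^0|+|\dot b|\le\delta$, then some perturbations of arbitrarily small size $\varepsilon$ at $\tau=0$ reach $d_0\ge c$ within a time $\tau=O(\log(1/\varepsilon))$.*

We construct a Chetaev function. Take $M=0$ and $u,v\in\mathcal Y$. Below, $L$ is evaluated at $b^0$, $\Pi$ projects orthogonally to $\varphi$, and $\epsilon_1=\delta+\|\eta\|_1$.

Pairing Eq. (5) with $\varphi$ gives $\dot\theta=O(\|\eta\|_1)$. Projecting with $\Pi$, and using $H_1\subset L^4\cap L^6$, gives

$$
\dot u=Lv+r_1,\qquad \dot v=-(L-\Pi W)u+r_2,\qquad \|r_i\|_{-1}\le C\epsilon_1\|\eta\|_1. \tag{10}
$$

Set $y=L^{-1/2}u$ and $p=L^{1/2}v$. Let $\mathcal T$ be the self-adjoint operator defined by

$$
\langle y,\mathcal Ty\rangle=\langle u,(L-W)u\rangle\ge\tfrac12\|Ly\|^2-C\|y\|^2 .
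$$

Without the remainders, Eq. (10) reads $\dot y=p$, $\dot p=-\mathcal Ty$.

The operator $L^{-1/2}\Pi WL^{-1/2}$ is compact and has norm $\Lambda>1$. The negative spectrum of $\mathcal T$ is therefore a finite, nonempty set of eigenvalues $-\lambda_j^2$, with orthonormal eigenvectors $t_j\in D(L)$. The amplitudes $\alpha_j^\pm=\langle t_j,p\pm\lambda_jy\rangle$ obey

$$
|\alpha_j^\pm|\le C\|\eta\|_0,\qquad \dot\alpha_j^\pm=\pm\lambda_j\alpha_j^\pm+O(\epsilon_1\|\eta\|_1). \tag{11}
$$

Let $\lambda=\min\lambda_j$, and let $\tilde y,\tilde p$ be the components of $y,p$ orthogonal to all $t_j$. Define

$$
\begin{aligned}
Q&=E-\alpha^+\!\cdot\alpha^-+|\alpha^-|^2+\lambda^2\|\tilde y\|^2,\\
Q_0&=\langle\tilde y,(\mathcal T+\lambda^2)\tilde y\rangle+\|\tilde p\|^2+|\alpha^-|^2 .
\end{aligned}
$$

Then $Q_0+|\alpha^+|^2\asymp\|\eta\|_1^2$, and Eq. (8) gives $Q=Q_0+O(\epsilon_1\|\eta\|_1^2)$. Equations (9)–(11) give

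$$
\dot Q=-2\sum_j\lambda_j(\alpha_j^-)^2+2\lambda^2\langle\tilde y,\tilde p\rangle+O(\epsilon_1\|\eta\|_1^2)\le\lambda Q_0+C\epsilon_1\|\eta\|_1^2 .
$$

Hence $\mathcal F=|\alpha^+|^2-Q$ satisfies

$$
\dot{\mathcal F}-\tfrac32\lambda\mathcal F\ge\tfrac12\lambda\big(|\alpha^+|^2+Q_0\big)-C\epsilon_1\|\eta\|_1^2\ge0
$$

as long as $\delta$ and $\|\eta\|_1$ do not exceed a small constant $c_0$.

Take $\eta(0)$ to be $\varepsilon$ times a fixed Schwartz approximation of $L^{1/2}t_1+i\lambda_1L^{-1/2}t_1$. Then $\mathcal F(0)\gtrsim\varepsilon^2$, and $\mathcal F$ grows exponentially. Since $\mathcal F\le C\|\eta\|_1^2$, the norm $\|\eta\|_1$ reaches $c_0$ in the stated time. At that moment $\mathcal F>0$ forces $|\alpha^+|\gtrsim c_0$, and (11) gives $d_0\gtrsim c_0$.

### C. Position of the threshold

*For all $b_1,b_2>0$ one has $\Lambda>1/b_3$. In particular, the neutral control is always above the threshold.*

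Use the translation mode $u=eS'$. The identities $h_3S'=2\operatorname{sech}^2Z\,S'$ and $\int we^2=1$ show that its quotient in (7) is exactly $1/b_3$. If $u$ were a maximizer, it would solve $Lu=b_3Wu$, because $Wu$ is odd in $Z$ and so orthogonal to $\varphi$. That equation requires $w\equiv1$, which is false.

Physically, a neutral control exerts no restoring force on a rigid longitudinal displacement. Relaxation of the transverse profile then lowers the energy.

*For the 3D ground mode, with $b_3>1$ and $b_\perp=\min(b_1,b_2)$,*

$$
\Lambda<1\quad\text{if}\quad b_\perp>4\ \text{ and }\ (b_3-1)(b_\perp-2)>\tfrac13, \tag{12}
$$

$$
\Lambda>1\quad\text{if}\quad (b_3-1)\big[4b_3-2+5(b_1+b_2)\big]<1. \tag{13}
$$

To prove (12), note that $g=4\pi$, $w=2\exp(-X^2-Y^2)\le2$ and $\|(w-1)e\|^2=\frac13$. Decompose $u=e\,u_0(Z)+u_1+u_2$. Here $u_1$ is even in $X$ and $Y$ and transversely orthogonal to $e$, while $u_2$ contains the other parities.

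We have $u_0\perp S$, and Weinstein [13] proved that $h_3\ge2\operatorname{sech}^2Z$ on $S^\perp$. Thus, for any $t>0$,

$$
\begin{aligned}
\langle u,Lu\rangle&\ge2b_3\|u_0\operatorname{sech}Z\|^2+2b_\perp\|u_1\|^2+b_\perp\|u_2\|^2,\\
\langle u,Wu\rangle&\le2(1+t)\|u_0\operatorname{sech}Z\|^2+2\Big(2+\frac1{3t}\Big)\|u_1\|^2+4\|u_2\|^2 .
\end{aligned}
$$

Choosing $[3(b_\perp-2)]^{-1}<t<b_3-1$ proves (12). The same proof works in planar geometry, where $w\le\sqrt2$ and $\|(w-1)e\|^2=2/\sqrt3-1<\frac13$.

To prove (13), take $u=[1+t(1-X^2-Y^2)]\,eS'$, and put $J=\|S'\operatorname{sech}Z\|^2=\frac25\|S'\|^2$. Gaussian integration gives

$$
\frac{\langle u,(L-W)u\rangle}{2J}=b_3-1-t+t^2\Big[b_3-\frac12+\frac54(b_1+b_2)\Big]. \tag{14}
$$

Under the condition in (13), this quadratic takes negative values.

For a stationary axisymmetric trap, let $\nu=N|a|/\sigma_1$, so that $b_1b_3=\nu^{-2}$. To leading order in small $\nu$, the critical value of $b_3-1$ lies between $\nu^2/10$ and $\nu^2/3$. A relative change of order $\nu^2$ in the control thus stabilizes the soliton.

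## IV. Breathing and collapse of the controlled structures

### A. Breathing solutions

**Planar geometry.** For neutral solutions $b$ is constant. By Secs. III B and III C, those with $n=0,1$ are unstable whenever $\tau_*=\infty$. This includes every periodic breathing solution. If the constant $b$ instead satisfies (12), the ground mode is stable for every trap history.

**Small amplitude in 3D.** Let $\omega_1,\omega_2>0$ be constant. If the widths oscillate with sufficiently small amplitude, then $b-b^0$ and $\dot b$ are small by (6). The neutral solutions with $n,l\le1$ are thus unstable at every coupling and every frequency ratio.

**Arbitrary amplitude in 3D.** Take a neutral solution with $n=l=0$, $\sigma_1=\sigma_2=\sigma$ and a constant positive transverse frequency. With $\Theta=\int\sigma^{-2}ds$, the function $\sigma e^{i\Theta}$ solves the linear oscillator equation and traces an ellipse. For a suitable origin of $\Theta$,

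$$
\sigma^{-2}=\bar\sigma^{-2}(1+\beta\cos2\Theta),\qquad d\tau=\nu^2(1+\beta\cos2\Theta)\,d\Theta,\qquad \nu=N|a|/\bar\sigma .
$$

*For every amplitude $0<\beta<1$, this solution is unstable in $H_2$ for all sufficiently small $\nu$.*

We use axisymmetric perturbations. On them $h_\perp=h_1+h_2$ has eigenvalues $2j$, with Laguerre-Gauss eigenfunctions. Let $o$ be $e^{i\Theta h_\perp}$ applied to the $Z$-odd part of $e^{i\theta}\Phi$. Equation (5) gives, with the error measured in $L^2$,

$$
i\dot o=h_3o-\operatorname{sech}^2Z\;\mathcal Wo+O(d_2\|o\|),\qquad
\mathcal Wo=2e^{i\Theta h_\perp}w\operatorname{Re}(e^{-i\Theta h_\perp}o). \tag{15}
$$

*(i) The averaged equation is unstable.* The $\tau$-average of $\mathcal W$ is $\overline{\mathcal W}(u+iv)=2\mathcal Cu+2i\mathcal Sv$. Here $\mathcal C$ and $\mathcal S$ are the averages of $\cos(\Theta h_\perp)\,w\cos(\Theta h_\perp)$ and $\sin(\Theta h_\perp)\,w\sin(\Theta h_\perp)$.

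The Laguerre generating function gives the matrix elements $w_{jk}=\binom{j+k}{j}2^{-j-k}$. Both averages are therefore tridiagonal and compact. The zeroth row of $\mathcal S$ vanishes, and

$$
\mathcal C_{00}=1,\quad \mathcal C_{01}=\frac\beta4,\qquad 
\mathcal S_{jj}=\frac{w_{jj}}2,\quad \mathcal S_{j,j+1}=\frac{\beta w_{j,j+1}}4\quad(j\ge1).
$$

It follows that $\|\mathcal S\|\le\frac12$, and that $\mathcal C$ has an eigenvector $f$ with eigenvalue above 1.

On odd functions, $L_-=h_3-2\operatorname{sech}^2Z\,\mathcal S\ge h_3/2\ge\frac14$. The operator $L_+=h_3-2\operatorname{sech}^2Z\,\mathcal C$ is a relatively compact perturbation of $L_-$ and is negative on $fS'$. As in Sec. III B, $L_-^{1/2}L_+L_-^{1/2}$ has a negative eigenvalue. The unit-time propagator $\mathcal M$ of the averaged equation thus has an eigenvalue above 1.

*(ii) Averaging holds in operator norm.* Let $\mathcal M_\nu$ be the propagator of the linear part of (15) over any unit interval. Split the data at longitudinal wavenumber $\kappa\ge1$, and put $h_0=\frac12(1-\partial_Z^2)$.

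For the high-frequency part, Plancherel's theorem in time gives the Kato smoothing estimate

$$
\int_{\mathbb R}\|\operatorname{sech}Z\,e^{-i\tau h_0}o\|^2d\tau\le C\kappa^{-1}\|o\|^2 .
$$

By Duhamel's formula, each of $\mathcal M_\nu$, $\mathcal M$ and $e^{-ih_3}$ differs from $e^{-ih_0}$ by $O(\kappa^{-1/2})$ on this part.

For the low-frequency part, the averaged solution has norm $O(\kappa^2)\|o\|$ in $D(h_0)$. The primitive of $\mathcal W-\overline{\mathcal W}$ is $O(\nu^2)$ and commutes with $h_0$. One integration by parts in Duhamel's formula bounds $\mathcal M_\nu-\mathcal M$ by $C\nu^2\kappa^2$ on this part. Hence $\|\mathcal M_\nu-\mathcal M\|\to0$ as $\nu\to0$.

The same splitting shows that $\mathcal M-e^{-ih_3}$ is compact, because $\operatorname{sech}^2Z\,\overline{\mathcal W}h_0^{-1}$ is compact.

*(iii) The instability persists.* By (i) and (ii), some circle of radius above 1 separates the spectrum of $\mathcal M$, with a nonempty outer part. Choose norms adapted to this splitting. Every operator sufficiently close to $\mathcal M$ then preserves the cone $\|o_{out}\|>\|o_{in}\|$, and expands $o_{out}$ there by a fixed factor above 1.

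If $\nu$ is small and $d_2$ remained small, each unit step of (15) would be given by such an operator. Data in the cone would grow without bound, a contradiction.

### B. Collapsing solutions

Now $n$ and $l$ are arbitrary. By (3), $\tau_*$ is a constant multiple of $\int_0^{s_*}\max|\psi_*|^2\,ds$.

*If $\tau_*<\infty$, then $\psi_*$ is stable in $H_2$. If $\tau_*=\infty$ and $b_j\to0$ for some $j$, then $\psi_*$ is unstable in both $H_1$ and $H_2$: arbitrarily small perturbations, applied sufficiently late, become arbitrarily large. Nothing is assumed about the other two coefficients.*

For the first statement, Duhamel's formula in the algebra $H_2$ gives $d_2(\tau)\le e^{C(\tau-\tau_0)}d_2(\tau_0)$ while $d_2\le1$. The constant $C$ does not depend on $b$, and stability follows.

For the second, write $\varphi=\phi(\xi)\chi(\zeta)$ with normalized factors. Here $\xi$ is the $j$th coordinate and $\zeta\in\mathbb R^2$ collects the others. As $b_j\to0$, the slices of constant $\xi$ decouple. We show that they cannot all stay in step when their populations are perturbed. The mechanism resembles phase diffusion [16], but it must be established for arbitrary driving.

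#### 1. Response of one slice

Let $L'=L-b_jh_j$, so that $L'\chi=0$. The linear response of a slice to a change of population solves

$$
i\dot y_\gamma=L'y_\gamma-2\gamma\chi^2\operatorname{Re}y_\gamma,\qquad y_\gamma(0)=\chi,\qquad \gamma=g\phi(\xi)^2. \tag{16}
$$

*Let $I\subset(0,\infty)$ be a compact interval of positive length. For $T\ge T_0$,*

$$
K:=\max_{\gamma\in I}\|y_\gamma(T)\|\ge\frac{c\sqrt T}{\log T}, \tag{17}
$$

*where $c>0$ and $T_0$ do not depend on the trap history.*

The proof uses a Herglotz function of $\gamma$. Relating bounded solutions to boundary values of such functions is an idea from spectral theory [17].

Put $\Omega=\Omega(t,t')=\int_{t'}^tL'$, $P=1-|\chi\rangle\langle\chi|$ and $f=\chi\operatorname{Re}y_\gamma$. Duhamel's formula reads

$$
y_\gamma(t)=\chi+2i\gamma\int_0^te^{-i\Omega}\chi f(t')\,dt'. \tag{18}
$$

On $L^2([0,T]\times\mathbb R^2)$, define bounded operators $R$ and $G$ by the kernels

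$$
R(t,t')=2\,\mathbf 1_{t>t'}\,\chi\sin\Omega\,\chi,\qquad
G(t,t')=\chi\big[\operatorname{sgn}(t-t')\sin\Omega+iP\cos\Omega\big]\chi,
$$

where $\chi$ acts by multiplication. Also put $B_\pm f=P\int_0^Te^{\pm i\Omega(t,0)}\chi f(t)\,dt$.

The real and imaginary parts of $G$ are real symmetric operators. Since $P\sin\Omega=\sin\Omega$,

$$
\operatorname{Im}G=\tfrac12(B_+^*B_++B_-^*B_-),\qquad G-R=iB_-^*B_-. \tag{19}
$$

For $\gamma\in I$, Eq. (18) gives $K\ge1$ and

$$
(1-\gamma R)f=\chi^2,\qquad 2\gamma|\langle\chi^2,f\rangle|\le K,\qquad 2\gamma\|B_\pm f\|\le K. \tag{20}
$$

For $0<\varepsilon\le1$, $\operatorname{Im}\gamma\ge0$ and $\gamma\ne0$, set

$$
z=(\gamma^{-1}-G-i\varepsilon)^{-1}\chi^2,\qquad F(\gamma)=\langle\chi^2,z\rangle .
$$

The inverse exists by (19). The function $F$ is analytic in the upper half-plane and continuous up to $I$, and

$$
\operatorname{Im}F=\Big(\frac{\operatorname{Im}\gamma}{|\gamma|^2}+\varepsilon\Big)\|z\|^2+\tfrac12\|B_+z\|^2+\tfrac12\|B_-z\|^2. \tag{21}
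$$

*(i) Bound on $I$.* The symmetry of $G$, together with (19) and (20), gives

$$
F=\gamma\langle\chi^2,f\rangle+i\gamma\langle B_-\bar z,B_-f\rangle+i\varepsilon\gamma\langle\bar z,f\rangle .
$$

Fix $\varepsilon$ so that $\sqrt\varepsilon\,\gamma\|f\|\le\frac14$ on $I$. Since $\|B_-\bar z\|=\|B_+z\|$, Eqs. (20) and (21) yield $|F|\le K/2+K|F|^{1/2}$. Hence $|F|\le2K^2$ on $I$.

*(ii) Transfer to $\gamma=i$.* The function $\operatorname{Im}[-1/(F+2iK^2)]$ is positive and harmonic, and it is at least $1/(8K^2)$ on $I$. By the Poisson formula it is at least $c_I/K^2$ at $\gamma=i$. It is also at most $1/\operatorname{Im}F$. At $\gamma=i$ we therefore have

$$
\|z\|^2\le\operatorname{Im}F(i)\le K^2/c_I. \tag{22}
$$

*(iii) Lower bound at $\gamma=i$.* The equation for $z$ has the form

$$
-i(1+\varepsilon)z(t)=\chi\,[\chi+r(t)],\qquad r(t)\perp\chi,\qquad \|r(t)\|\le C\sqrt T\|z\| .
$$

Thus $|\int z(t)\,d\zeta|\ge\frac12$ for every $t$. The $L^2$ norm of $\chi$ outside a disc of radius $\rho$ is $O(e^{-\rho/2})$. Splitting the integral at $\rho=4\log T$ gives

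$$
\tfrac12\le C\log T\,\|z(t)\|+CT^{-2}\big(1+\sqrt T\|z\|\big).
$$

For large $T$, either $\|z\|\ge\sqrt T$, or the last term is below $\frac14$. In both cases $\|z\|\ge c\sqrt T/\log T$. With (22), this proves (17).

#### 2. Return to the nonlinear equation

We now use a small-dispersion approximation, in the manner of Ref. [18]. Fix $k\in\{1,2\}$, $\delta>0$ and a large $T$. Choose $I$ inside the range of $g\phi^2$, and start Eq. (16) at a time $\tau_0$.

The nonlinear slice problem is

$$
i\dot\Psi=L'\Psi-g(|\Psi|^2-\phi^2\chi^2)\Psi,\qquad \Psi(\tau_0)=(\phi+m)\chi .
$$

For small real $m$, its solution on $[\tau_0,\tau_0+T]$ is $\Psi=\phi\chi+m\,\Upsilon(\phi,m)$. The function $\Upsilon$ is smooth in $(\phi,m)$, with values in the two-dimensional space $H_2$, and $\Upsilon(\phi,0)=y_\gamma$. Its derivatives have bounds depending only on $T$, because the propagator of $L'$ is unitary on that algebra.

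By (17) and these bounds, $\|y_\gamma(\tau_0+T)\|\ge K/2$ on some $\xi$-interval. This interval lies in a fixed bounded set, and its length depends only on $T$. Let $\varrho$ be a translate of a fixed smooth bump supported there, with $\|\varrho\|=1$. Take

$$
m(\xi)=\delta\kappa^{-k}\varrho(\xi)\cos\kappa\xi .
$$

As $\kappa\to\infty$, only the terms in which all $k$ derivatives fall on the cosine survive. Uniformly in $\tau_0$,

$$
d_k(\Psi)=2^{-(k+1)/2}\,\delta\,\|\varrho\,y_{\gamma(\xi)}\|+o(1).
$$

Now fix a large $\kappa$. The function $\Psi$ satisfies the full Eq. (5) up to the residual $b_jh_j(m\Upsilon)$. Its $H_2$ norm is at most $C(T,\kappa)\,b_j$, which tends to zero as $\tau_0\to\infty$. By Gronwall's inequality, the exact solution with the same data exists on $[\tau_0,\tau_0+T]$ for large $\tau_0$, and its $H_2$ distance from $\Psi$ tends to zero. Hence

$$
d_k(\tau_0)\le\delta,\qquad d_k(\tau_0+T)\ge\frac{\delta K}{8}\ge\frac{c\,\delta\sqrt T}{8\log T}.
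$$

Since $\delta$ and $T$ are arbitrary, the instability is proved.

#### 3. Critical collapse rates

By (6), a neutral 3D solution with $\sigma_1\to0$ or $\sigma_2\to0$ has a coefficient $b_j\to0$. For every such solution,

$$
\psi_*\ \text{is stable in }H_2\iff\int_0^{s_*}q_{1D}^2(s)\,ds<\infty. \tag{23}
$$

By Sec. IV A, criterion (23) also holds for all neutral planar solutions with $n=0,1$, whether or not they collapse.

If $\sigma_3\asymp(s_*-s)^r$, the criterion is $r<\frac12$. The string and pancake collapses of Ref. [8] have $r=1$ and are unstable. In the enlarged family, a point collapse with all $\sigma_j\asymp(s_*-s)^r$ has $b_j\to0$, and it is stable exactly when $r<\frac13$. Neither exponent depends on the atom number or on the mode.

## V. Conclusions

For bright solitons of the controlled GPE, absence of collapse and stability against perturbations are different properties. The condition that minimizes the effect of the control also removes the longitudinal restoring force. As a result, the stationary and planar breathing solitons in the lowest modes are unstable at every coupling. The small correction (12) stabilizes the ground mode. Collapsing solutions obey the necessary and sufficient condition (23), and can be stable at any atom number.

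We have not treated dark or grey solitons, superpositions of modes, or the borderline $\Lambda=1$. Non-collapsing modes of index two or higher with $\tau_*=\infty$ remain open, as does large-amplitude 3D breathing outside the axisymmetric weak-coupling regime.
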